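\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Extinction Time of the Critical Partner Model: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partner model is an epidemic among $N$ individuals in which infection passes only within monogamous partnerships. Foxall showed that at the critical value $R_0=1$ its extinction time $T$ has order $\sqrt N$. We give a short, self-contained proof based on two drift inequalities. It shows that $-\log\PP(T\le t)$ is within constant factors of $\min(|V_0|/t,N/t^2)$ for $1\le t\le\sqrt N$, from every initial configuration, where $|V_0|$ is the initial number of infectious individuals. Foxall's upper bound on $T$ follows as stated. The probability asserted in his lower bound turns out to be too large, and we obtain the sharp replacement.
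\end{abstract}

\section{Introduction}

In the contact process, infectious vertices of a graph recover at rate $1$ and pass the infection to their neighbours at a fixed rate; see \cite{liggett}. On the complete graph with $N$ vertices the number infectious is a birth and death chain, and at the critical infection rate a large outbreak lasts for a time of order $\sqrt N$ \cite{DL,BHL,logistic}.

Foxall, Edwards and van den Driessche \cite{FED} introduced a version with a changing graph, the \emph{partner model}. Its state at time $t$ consists of a set $V_t\subseteq\{1,\dots,N\}$ of infectious individuals and a matching $E_t$, whose edges are called partnerships. Unmatched individuals are \emph{single}. Given $\lambda,r_+,r_->0$,
\begin{itemize}
\item each infectious individual recovers at rate $1$,
\item each healthy individual with an infectious partner is infected at rate $\lambda$,
\item each pair of singles becomes a partnership at rate $r_+/N$, and
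\item each partnership breaks up at rate $r_-$.
\end{itemize}
The extinction time is $T=\inf\{t:V_t=\emptyset\}$, so $|V_t|=0$ exactly when $T\le t$.

Let $y_t$ be the proportion of singles. Its equilibrium value $y^*\in(0,1)$ is defined by
\begin{equation}\label{ystar}
r_-(1-y^*)=r_+(y^*)^2 .
\end{equation}
For a partnership that now has $k$ infectious members, let $h_k$ be the expected number of its members who are infectious when it breaks up. Follow an infectious single, who meets a healthy partner at rate $r_+y^*$, until it either recovers alone or leaves its first partnership. The expected number of infectious singles that result is the \emph{basic reproduction number}
\begin{equation}\label{R0}
R_0=\frac{r_+y^*}{1+r_+y^*}\,h_1 .
\end{equation}
By \cite{FED}, a large outbreak lasts for a time $O(\log N)$ if $R_0<1$, and for an exponentially long time if $R_0>1$. For $R_0=1$, the main theorem of Foxall \cite{Fox} makes two assertions.
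\begin{itemize}
\item[(A)] There are $C,\gamma>0$ such that $\PP(T>mC\sqrt N)\le e^{-\gamma m}$ for all $(V_0,E_0)$ and all integers $m\ge1$.
\item[(B)] If $|V_0|\ge\sqrt N$ and $y_0\ge y^*-\log N/\sqrt N$, then $\PP(T>c\sqrt N)\ge1-e^{-c(\log N)^2}$ for some $c>0$.
\end{itemize}
The argument there starts from the mean-field approximation of \cite{FED}, analyses the excursions of $y_t$, and follows the infection through four ranges of size by comparison with random walks. Basak, Durrett and Foxall \cite{BDF} later found a diffusion limit for the infection and a limit law for $T/\sqrt N$, under conditions on the initial state that include $y_0\to y^*$. Their proof has seven steps, among them an averaging lemma and the collapse of the infection onto a ray. We need none of these ingredients for the following result, which does not give a limit law but holds for every $N$ and every initial state.

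\begin{theorem}\label{main}
If $R_0=1$, there are $c,C>0$, depending only on $\lambda,r_+,r_-$, such that for all $N$, all $(V_0,E_0)$ and all $1\le t\le\sqrt N$,
\[
\exp\Big(-C\min\Big\{\frac{|V_0|}{t},\frac{N}{t^2}\Big\}\Big)\le\PP(T\le t)\le\exp\Big(-c\min\Big\{\frac{|V_0|}{t},\frac{N}{t^2}\Big\}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor}
If $R_0=1$, there are $\gamma,c,C>0$ such that for all $N$, all integers $m\ge1$ and all $N^{-1/2}\le a\le1$,
\begin{itemize}
\item[(i)] $\PP(T>m\sqrt N)\le e^{-\gamma m}$ for every $(V_0,E_0)$,
\item[(ii)] $\PP(T>a\sqrt N)\ge1-e^{-c/a}$ whenever $|V_0|\ge\sqrt N$, and
\item[(iii)] $\PP(T>a\sqrt N)\le1-e^{-C/a^2}$ for every $(V_0,E_0)$.
\end{itemize}
\end{corollary}

\begin{proof}
Taking $t=a\sqrt N$ in Theorem \ref{main} gives (ii) and (iii). By (iii) with $a=1$ and the Markov property at multiples of $\sqrt N$, $\PP(T>m\sqrt N)\le(1-e^{-C})^m$, which is (i).
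\end{proof}

Part (i) is (A). Part (iii) shows that \emph{(B) is false as stated}, with $c$ independent of $N$: the probability of surviving to a fixed multiple of $\sqrt N$ does not tend to $1$. The gap is in Proposition 4.6 of the arXiv version of \cite{Fox}. There a displacement of order $\sqrt N$ is treated as a large deviation for a walk that takes order $N$ steps.

Part (ii) is the correct form of (B), and it needs no hypothesis on $y_0$. For small fixed $a$ it gives survival to time $a\sqrt N$ with probability as close to $1$ as desired. For large $N$ it gives the probability $1-e^{-c(\log N)^2}$ of (B) at time $\sqrt N/(\log N)^2$. If the constant in (B) is allowed to depend on $N$, then $a=\sqrt c/\log N$ gives (B) word for word. Only the constants in these statements can be improved, because for $|V_0|=\lceil\sqrt N\rceil$ Theorem \ref{main} gives $\PP(T\le a\sqrt N)\ge e^{-2C/a}$.

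The idea of the proof is as follows. A suitably weighted count $H$ of the infection has drift roughly $I(y-y^*)-I^2/N$, up to constants, where $I$ is the number of infectious singles. Two things keep this from being a one-dimensional problem: the first term involves $y$, and the second involves $I$ in place of $H$. We deal with the first by multiplying $H$ by a bounded function of $y$. This leaves an error of order $H/\sqrt N$ in the drift, which is harmless up to time $\sqrt N$. We deal with the second by adding a small quadratic term to $H$. After that it is enough to differentiate a mean and two Laplace transforms.

Several ingredients are borrowed. The function $H$ appears in \cite{BDF}, and is the conditional mean of the ``total infectious'' variable of \cite{Fox}. Correcting a test function to absorb a fast variable is the perturbed test function method \cite{kushner}. The proof of Proposition \ref{small} imitates the classical calculation for Feller's branching diffusion \cite{feller}. The use of Jensen's inequality in Proposition \ref{big} appears, for the contact process on the complete graph, in the introduction of \cite{BDF}. What we add is the pair of corrected functions in Lemma \ref{W}, whose drift bounds hold on the whole state space.

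Section \ref{secdef} fixes notation, and Section \ref{secy} proves the one estimate we need on the proportion of singles. In Section \ref{secext} we construct the corrected functions and prove the two halves of Theorem \ref{main}, as Propositions \ref{ub} and \ref{lb}. No result from the papers above is used.

\section{Definitions and Preliminaries}\label{secdef}

From now on $R_0=1$. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\lambda,r_+,r_-$. They may change from line to line unless they carry a subscript.

Let $S$ and $I$ be the numbers of healthy and infectious singles, and let $P_k$ be the number of partnerships with exactly $k$ infectious members. Set
\[
P=P_1+P_2,\qquad v=I+P_1+2P_2,\qquad y=(S+I)/N,\qquad \delta y=y-y^* .
\]
For a function $f$ of the state, $f_t$ is its value at time $t$; thus $v_t=|V_t|$. Each individual takes part in transitions at a bounded rate. Hence the total rate of all transitions is at most $CN$, and that of transitions changing $(I,P_1,P_2)$ is at most $Cv$. Recoveries have total rate exactly $v$.

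Write $q$ for the rate of a transition out of the current state and $\Delta f$ for the change it makes in $f$. Summing over these transitions, let
\[
Lf=\sum q\,\Delta f,\qquad \Gamma f=\sum q\,(\Delta f)^2 .
\]
Directly from the definitions,
\begin{align}
L(fg)&=f\,Lg+g\,Lf+\sum q\,\Delta f\,\Delta g,\label{product}\\
Le^{f}&=e^{f}\sum q\,(e^{\Delta f}-1),\label{exact}
\end{align}
and by Taylor's theorem,
\begin{equation}\label{taylor}
Le^f=e^f\big(Lf+O(\Gamma f)\big)\qquad\text{if } |\Delta f|\le C \text{ for all transitions.}
\end{equation}
The state space is finite, so if $f$ also depends smoothly on the time $s$, the forward equation gives
\begin{equation}\label{forward}
\frac{d}{ds}\EE f_s=\EE\big[(\partial_sf+Lf)_s\big].
\end{equation}

\section{Proportion of Singles}\label{secy}

We smooth $|\delta y|$ on the scale of its fluctuations and exponentiate, setting
\[
\rho=\sqrt{(\delta y)^2+1/N},\qquad \psi^\pm=\exp\Big(\pm\frac{\rho}{r_-y^*}\Big).
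\]

\begin{lemma}\label{psi}
We have $c\le\psi^-\le1\le\psi^+\le C$, $|\Delta\psi^\pm|\le C/N$, and
\[
\pm\frac{L\psi^\pm}{\psi^\pm}\le-\frac{|\delta y|}{y^*}+\frac{C}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
The variable $y$ rises by $2/N$ at rate $r_-N(1-y)/2$ and falls by $2/N$ at rate $r_+y(Ny-1)/2$. So $\Gamma y\le C/N$, and by \eqref{ystar},
\[
Ly=r_-(1-y)-r_+y^2+\frac{r_+y}{N}=-\big(r_-+r_+(y+y^*)\big)\delta y+O(1/N).
\]
As a function of $y\in[0,1]$, $\rho$ satisfies $N^{-1/2}\le\rho\le\sqrt2$, $\rho'=\delta y/\rho\in[-1,1]$ and $0\le\rho''=1/(N\rho^3)\le\sqrt N$. This gives the first two claims, and also $\Gamma\rho\le C/N$. Since $(\delta y)^2/\rho=\rho-1/(N\rho)\ge|\delta y|-N^{-1/2}$, Taylor's theorem gives
\[
L\rho\le\frac{\delta y}{\rho}\,Ly+\frac{\sqrt N}{2}\,\Gamma y\le-r_-\frac{(\delta y)^2}{\rho}+\frac{C}{\sqrt N}\le-r_-|\delta y|+\frac{C}{\sqrt N}.
\]
Finally, $\pm L\psi^\pm/\psi^\pm=L\rho/(r_-y^*)+O(1/N)$ by \eqref{taylor}.
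\end{proof}

\section{Extinction Time}\label{secext}

Weight each partnership by the number of infectious singles it is expected to release, and let
\[
H=I+h_1P_1+h_2P_2 .
\]

\begin{lemma}\label{H}
We have $1<h_1<h_2<2$, so that $v/2\le H\le2v$. Moreover,
\[
LH=\frac{I\,\delta y}{y^*}-D,\qquad\text{where}\quad \frac{I^2}{N}\le D\le\frac{CI^2}{N}.
\]
\end{lemma}

\begin{proof}
Conditioning on the first transition of a partnership with one, or two, infectious members gives
\begin{equation}\label{harmonic}
-h_1+\lambda(h_2-h_1)+r_-(1-h_1)=0,\qquad 2(h_1-h_2)+r_-(2-h_2)=0 .
\end{equation}
By \eqref{R0}, the condition $R_0=1$ says that $r_+(h_1-1)=1/y^*$. Thus $h_1>1$. The first equation in \eqref{harmonic} then gives $h_2>h_1$, and the second gives $h_2<2$.

The left sides in \eqref{harmonic} are also the contributions to $LH$ of one existing partnership of each type, through recovery, infection and breakup. So only the transitions of singles contribute. An infectious single can recover, pair with a healthy single, or pair with an infectious single, which gives
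\[
LH=-I+(h_1-1)\frac{r_+}{N}\,S\cdot I-(2-h_2)\frac{r_+}{N}\binom I2 .
\]
Substituting $r_+(h_1-1)=1/y^*$ and $S=Ny^*+N\delta y-I$ proves the claim, with
\[
D=\frac{I^2}{Ny^*}+(2-h_2)\frac{r_+}{N}\binom I2 .\qedhere
\]
\end{proof}

With $\epsilon=r_-/(2r_+^2)$, the two corrected versions of $H$ are
\[
W^+=\psi^+H+\frac{\epsilon P^2}{N},\qquad W^-=\psi^-H .
\]
Since $P^2/N\le P\le v$, Lemmas \ref{psi} and \ref{H} show that
\begin{equation}\label{comparable}
cv\le W^\pm\le Cv .
\end{equation}

\begin{lemma}\label{W}
In every state,
\[
LW^+\le\frac{CW^+}{\sqrt N}-\frac{c(W^+)^2}{N}\qquad\text{and}\qquad LW^-\ge-\frac{CW^-}{\sqrt N}-\frac{C(W^-)^2}{N}.
\]
Every recovery lowers $W^+$ by at least $c$. Also, $|\Delta W^-|\le C$ and $\Gamma W^-\le CW^-$.
\end{lemma}

\begin{proof}
Apply \eqref{product} to $\psi^\pm H$. The cross term is $O(v/N)$, because $H$ makes bounded jumps at rate at most $Cv$ and $|\Delta\psi^\pm|\le C/N$. By Lemmas \ref{psi} and \ref{H}, and since $I\le H$,
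\begin{equation}\label{key}
\pm L(\psi^\pm H)\le\psi^\pm\Big(\pm\frac{I\,\delta y}{y^*}\mp D-\frac{H|\delta y|}{y^*}\Big)+\frac{Cv}{\sqrt N}\le\mp\psi^\pm D+\frac{Cv}{\sqrt N}.
\end{equation}
With the lower signs, $D\le Cv^2/N$ and \eqref{comparable} give the bound on $LW^-$.

Next, $P$ rises by one at rate at most $r_+I$ and falls by one at rate at least $r_-P$, so
\[
L(P^2)=2P\,LP+\Gamma P\le2r_+IP-2r_-P^2+Cv\le\frac{r_+^2}{r_-}I^2-r_-P^2+Cv .
\]
Add $\epsilon/N$ times this to \eqref{key} with the upper signs. As $\psi^+D\ge I^2/N$,
\[
LW^+\le-\frac{I^2}{2N}-\frac{\epsilon r_-P^2}{N}+\frac{Cv}{\sqrt N}.
\]
Since $v^2\le(I+2P)^2\le5(I^2+P^2)$, the bound on $LW^+$ follows from \eqref{comparable}.

A recovery lowers $H$ by $1$, $h_1$ or $h_2-h_1$, leaves $\psi^+$ unchanged, and does not raise $P$. So it lowers $W^+$ by at least $h_2-h_1$. Lastly, $|\Delta W^-|\le|\Delta H|+CH/N\le C$, and so $\Gamma W^-\le2\Gamma H+CN(H/N)^2\le Cv\le CW^-$.
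\end{proof}

We first bound the chance of extinction from below in terms of the current size of the infection.

\begin{proposition}\label{small}
For $0<t\le\sqrt N$, $\PP(T\le t)\ge\exp(-CW_0^+/t)$.
\end{proposition}

\begin{proof}
Write $W=W^+$ and let $\theta>0$. In \eqref{exact} with $f=-\theta W$, use $e^x-1\ge x+x^2/2$ for the recoveries, where $x=\Delta f\ge c\theta$, and use $e^x-1\ge x$ for all other transitions. Recoveries have total rate $v\ge cW$, so Lemma \ref{W} gives
\[
Le^{-\theta W}\ge e^{-\theta W}\big(-\theta\,LW+c\,\theta^2v\big)\ge\theta We^{-\theta W}\Big(c_1\theta-\frac{C_1}{\sqrt N}\Big).
\]
For $0\le s<t$ take $\theta=\theta(s)=A/(t-s)$, where $A=(C_1+1)/c_1$. Then $\theta'=\theta/(t-s)$ and $1/\sqrt N\le1/(t-s)$, so
\[
(\partial_s+L)e^{-\theta W}\ge\theta We^{-\theta W}\,\frac{c_1A-C_1-1}{t-s}=0 .
\]
On $\{T>t\}$ we have $W_s\ge c$, by \eqref{comparable}. Therefore \eqref{forward} gives
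\[
e^{-AW_0/t}\le\EE e^{-\theta(s)W_s}\le\PP(T\le t)+e^{-c\theta(s)} ,
\]
and the last term tends to $0$ as $s\uparrow t$.
\end{proof}

The quadratic term in the drift reduces the infection at a rate that does not depend on where it starts.

\begin{proposition}\label{big}
For $0<t\le\sqrt N$, $\EE W_t^+\le CN/t$.
\end{proposition}

\begin{proof}
We may assume $v_0>0$, so that $w(s)=\EE W_s^+$ is positive. By \eqref{forward}, Lemma \ref{W} and Jensen's inequality, $w'\le C_2w/\sqrt N-c_2w^2/N$. Hence
\[
\frac{d}{ds}\,\frac{e^{C_2s/\sqrt N}}{w(s)}\ge\frac{c_2}{N},
\]
and integrating over $[0,t]$ gives $e^{C_2}/w(t)\ge c_2t/N$.
\end{proof}

Together these give the first inequality of Theorem \ref{main}, and with it (A).

\begin{proposition}\label{ub}
For $0<t\le\sqrt N$, $\PP(T\le t)\ge\exp(-C\min\{v_0/t,N/t^2\})$.
\end{proposition}

\begin{proof}
The bound with $v_0/t$ follows from Proposition \ref{small} and \eqref{comparable}. For the other, apply Proposition \ref{small} to the process restarted at time $t/2$, and then use Jensen's inequality and Proposition \ref{big}:
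\[
\PP(T\le t)\ge\EE\exp\big(-CW^+_{t/2}/t\big)\ge\exp\big(-C\,\EE W^+_{t/2}/t\big)\ge\exp(-CN/t^2).\qedhere
\]
\end{proof}

For the second inequality we run the argument of Proposition \ref{small} in the opposite direction. To keep the quadratic drift under control, we first cap $W^-$ smoothly at the level $N/t$.

\begin{proposition}\label{lb}
For $1\le t\le\sqrt N$, $\PP(T\le t)\le\exp(-c\min\{v_0/t,N/t^2\})$.
\end{proposition}

\begin{proof}
Write $W=W^-$, and set
\[
n=N/t,\qquad x=W/n,\qquad U=n(1-e^{-x}).
\]
Note that $n\ge t\ge1$. Since $2x+x^2\le2(e^x-1)$,
\begin{equation}\label{cap}
(2+x)We^{-x}\le2U .
\end{equation}
As $|\Delta x|\le C$, we have $|\Delta U|\le Ce^{-x}|\Delta W|\le C$, and so $\Gamma U\le CWe^{-x}\le CU$. By \eqref{taylor}, Lemma \ref{W} and \eqref{cap},
\[
-LU=nLe^{-x}\le e^{-x}\Big(-LW+\frac{C\,\Gamma W}{n}\Big)\le CWe^{-x}\Big(\frac1{\sqrt N}+\frac WN+\frac1n\Big)\le CWe^{-x}\,\frac{2+x}{t}\le\frac{CU}{t}.
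\]
For $0\le\theta\le1/t$, another application of \eqref{taylor} now gives
\[
Le^{-\theta U}\le e^{-\theta U}\big(-\theta\,LU+C\theta^2\,\Gamma U\big)\le\frac{C_3}{t}\,\theta Ue^{-\theta U}.
\]
For $0\le s\le t$ take $\theta=\theta(s)=t^{-1}e^{C_3(s-t)/t}$. Then $\theta\le1/t$ and $\theta'=C_3\theta/t$, so $(\partial_s+L)e^{-\theta U}\le0$. Since $U_t=0$ on $\{T\le t\}$, \eqref{forward} gives
\[
\PP(T\le t)\le\EE e^{-\theta(t)U_t}\le e^{-\theta(0)U_0}=\exp\big(-e^{-C_3}U_0/t\big).
\]
Finally, $U_0\ge\frac12\min\{W_0,n\}\ge c\min\{v_0,N/t\}$.
\end{proof}

\end{document}
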